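\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\val}{val}

\title[Block-and-hole graphs with many blocks and holes]
{Block-and-hole graphs:\\ Rigidity for any number of blocks and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial formula for the generic $3$-dimensional rigidity rank
of a block-and-hole graph with any number of blocks and any number of holes.
In particular, such a graph is minimally $3$-rigid if and only if it has
$3|V|-6$ edges and cannot be generated from fewer edges by completing copies of
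$K_5$. The rank can be computed in deterministic polynomial time. This follows
from a deterministic polynomial time algorithm for the $C_2^1$-cofactor rank of
an arbitrary graph. We also show that constructibility by vertex splitting,
which characterises the single block case, fails for two blocks.
\end{abstract}

\maketitle

\section{Introduction}
A graph is {\em $3$-rigid} if its generic bar-and-joint frameworks in $\R^3$
are infinitesimally rigid, and {\em minimally} $3$-rigid if no proper spanning
subgraph shares this property. Triangulated spheres are minimally $3$-rigid
\cite{gluck}. {\em Block-and-hole graphs} arise from them by cutting out discs
and bracing some of the openings with minimally $3$-rigid graphs. Whiteley
\cite{whiteley2} treated one block and one hole. Finbow, Ross and Whiteley
\cite{frw} proved that the roles of blocks and holes can be exchanged, and
Finbow-Singh and Whiteley \cite{fw} conjectured a criterion for the general
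case. Cruickshank, Kitson and Power \cite{ckp} showed that $(3,6)$-tightness
characterises minimal $3$-rigidity when there is a single block or a single
hole. They also showed that it does not suffice for two blocks and two holes,
and that the conjecture of \cite{fw} is false in general. For a single block,
Jord\'an \cite{jordan} found a rank formula, and Chen, Cruickshank and Kitson
\cite{cck} gave two further characterisations: one by vertex splitting, and one
by a sparsity condition which can be tested in polynomial time. To our
knowledge, no characterisation has been available for several blocks and several
holes.

In Section \ref{s:planar}, we remove the restriction on the numbers of blocks
and holes. The main result, Theorem \ref{t:main}, gives the rank of every
block-and-hole graph in the $3$-dimensional rigidity matroid, and so
characterises minimal $3$-rigidity for the whole class. We prove it by showing
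that this rank agrees with the rank in the $C_2^1$-cofactor matroid, as Whiteley
\cite[Conjecture 10.3.2]{survey} conjectured for all graphs. Clinch, Jackson and
Tanigawa \cite{cjt1,cjt2} obtained a combinatorial formula for the cofactor
rank, but left open whether it can be evaluated in deterministic polynomial
time. In Section \ref{s:algorithm}, we show that it can, for all graphs (Theorem
\ref{t:algorithm}). Thus the polynomial time test of \cite{cck} has a
counterpart for all block-and-hole graphs (Corollary \ref{c:algorithm}). In
Section \ref{s:limits}, we show that the vertex splitting characterisation of
\cite{cck} does not extend, and we indicate what remains open.

Our definitions of face graphs and block-and-hole graphs are those of
\cite{cck,ckp}.

\begin{definition}
Choose discs in a triangulated sphere which are bounded by simple cycles of
length at least four and have disjoint interiors. Delete their interior vertices
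and edges, and label each new face $B$ or $H$. The result is a {\em face graph}
$G$. A {\em block-and-hole graph} on $G$ is a simple graph
$\hat G=G\cup\hat B_1\cup\dots\cup\hat B_m$, where $B_1,\dots,B_m$ are the
$B$-labelled faces, each {\em block} $\hat B_i$ is minimally $3$-rigid with
$G\cap\hat B_i=\partial B_i$, and distinct blocks meet only in $G$.
\end{definition}

If each block is the bipyramid over $\partial B_i$, called a {\em discus}, then
$\hat G$ is the {\em discus-and-hole graph} $G^\dagger$. We write $K(X)$ for the
set of pairs in a set $X$, and identify graphs on a vertex set $V$ with subsets
of $K(V)$.

\begin{definition}
A graph $J\subseteq K(V)$ {\em generates} $E\subseteq K(V)$ if a graph
containing $E$ can be obtained from $J$ by repeatedly adding the tenth edge of a
$K_5$ whose other nine edges are present. We denote by $\gen(E)$ the least number
of edges in a graph which generates $E$.
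\end{definition}

\begin{example}
The complete graph on $k\geq3$ vertices is generated by $3k-6$ edges. Hence
$\gen(E)=|E|$ implies that $E$ is $(3,6)$-sparse. The converse fails for the
double banana. It has $18$ edges, and is generated by the $17$ edges obtained by
adding the hinge and deleting one edge from each banana.
\end{example}

Let $r_3$ and $r_C$ be the rank functions of the generic $3$-dimensional
rigidity matroid and the generic $C_2^1$-cofactor matroid on $K(V)$. The latter
is defined in Section \ref{s:algorithm}. In both matroids every $K_5$ is a
circuit and $K(X)$ has rank $3|X|-6$ for $|X|\geq3$. In particular, both rank
functions are bounded above by $\gen$. We will use the following form of the rank
formula of \cite{cjt2}. It also follows from Section \ref{s:algorithm}, which is
independent of Section \ref{s:planar}.

\begin{thm}[Clinch, Jackson and Tanigawa]\label{t:cjt}
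For every $E\subseteq K(V)$ we have $r_C(E)=\gen(E)$.
\end{thm}

\section{Planar body systems}\label{s:planar}
We work in a class which is larger than that of block-and-hole graphs and is
closed under the reductions we need.

\begin{definition}
A {\em body system} is a simple bipartite graph $\Gamma$ whose two classes of
nodes are called {\em joints} and {\em bodies}. Its edges are called
{\em incidences}. We use the same symbol for a body and for its set of joints,
and put $K(\Gamma)=\bigcup_b K(b)$. The system is {\em planar} if $\Gamma$ is a
planar graph, and {\em deficient} if $r_3(K(\Gamma))<r_C(K(\Gamma))$.
\end{definition}

We will show that a smallest deficient planar system contradicts Euler's
formula.

\subsection{Flexes and stresses}
Fix generic positions $p_v\in\R^3$ for the joints. When a joint $v$ is
understood we write $e_w=p_w-p_v$. The zero vector counts as parallel to every
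vector. A {\em screw} is an infinitesimal isometry $x\mapsto c\times x+c'$ of
$\R^3$. A {\em flex} of $\Gamma$ is an infinitesimal motion of $(K(\Gamma),p)$.
A set $X$ of joints is {\em locked} if every flex agrees on $X$ with a screw,
that is, if $K(X)$ lies in the $r_3$-closure of $K(\Gamma)$. Enlarging
$K(\Gamma)$ within this closure preserves deficiency.

A {\em stress} of $\Gamma$ assigns a force $F_{v,b}\in\R^3$ to each incidence so
that
\[
\sum_{b\ni v}F_{v,b}=0\ \text{ for each joint }v,\qquad
\sum_{v\in b}F_{v,b}=\sum_{v\in b}p_v\times F_{v,b}=0\ \text{ for each body }b.
\]
A generic complete framework resolves every equilibrium load. So the conditions
at $b$ hold if and only if there are scalars $\omega^b_{vw}=\omega^b_{wv}$ with
\begin{equation}\label{e:force}
F_{v,b}=\sum_{w\in b-v}\omega^b_{vw}(p_w-p_v)\qquad(v\in b).
\end{equation}
The conditions at the joints then say that $\sum_b\omega^b$ is a row dependence
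of the rigidity matrix of $(K(\Gamma),p)$. The next lemma is a local form of an
observation of Connelly \cite{connelly}.

\begin{lem}\label{l:path}
For each flex $u$ there is a smooth path $p(t)$, with $p(0)=p$ and $p'(0)=u$,
along which the edge lengths of $K(\Gamma)$ are constant. For every stress,
formula \eqref{e:force} with the same scalars defines a stress at each $p(t)$.
\end{lem}

\begin{proof}
Let $\mu$ be the squared edge length map of $K(\Gamma)$. Since $p$ is generic,
$d\mu$ has constant rank near $p$. Thus $\mu$ is a submersion from a
neighbourhood of $p$ onto a manifold $N$. The fibre through $p$ is a manifold
whose tangent space at $p$ is the space of flexes, and this gives the path. At
each point $q$ of the fibre the image of $d\mu_q$ is $T_{\mu(p)}N$. The row
dependences form the annihilator of this space, and so do not depend on $q$.
\end{proof}

Along such a path, a set $X$ of joints {\em moves rigidly} if its pairwise
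distances are constant. A vector depending on $t$ is {\em carried} by such a set
if it is a linear combination, with constant coefficients, of the vectors
$p_x(t)-p_y(t)$ with $x,y\in X$. Two vectors carried by the same set have
constant inner product. Each body $b$ moves rigidly and carries the forces
$F_{v,b}$.

\begin{lem}\label{l:hinge}
Suppose that $X$ and $Y$ move rigidly and both contain the distinct joints
$v,w$. Let $x$ and $y$ be vectors carried by $X$ and $Y$ respectively, with
$x\cdot y$ constant. If neither $x$ nor $y$ is parallel to $p_w-p_v$ at $t=0$,
then $X\cup Y$ moves rigidly.
\end{lem}

\begin{proof}
Neither set is collinear. In a frame attached to $X$, the set $Y$ turns about
the line $p_vp_w$ through a continuously varying angle $\theta(t)$. We have
$x\cdot y=\alpha+\beta\cos(\theta(t)+\theta_0)$, where $\beta\neq0$ is the
product of the lengths of the components of $x$ and $y$ perpendicular to this
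line. Hence $\theta$ is constant.
\end{proof}

\begin{lem}\label{l:delete}
Let $(v,b)$ be an incidence of a deficient system $\Gamma$. Let
$W\subseteq b-v$ with $|W|\leq2$, and suppose that each pair $vw$ with $w\in W$
lies in a body other than $b$. If $F_{v,b}$ lies in the span of
$\{e_w:w\in W\}$ for every stress, then the system $\Gamma'$ obtained by deleting
$(v,b)$ is deficient.
\end{lem}

\begin{proof}
Choose $W\subseteq W'\subseteq b-v$ with $|W'|=\min\{3,|b|-1\}$, and put
$Q=\{vw:w\in W'\setminus W\}$. Then $K(\Gamma')\cup Q$ generates $K(\Gamma)$, so
$r_C(K(\Gamma))\leq r_C(K(\Gamma'))+|Q|$.

Suppose that a combination of the rows of the rigidity matrix indexed by $Q$ is
cancelled by a combination of those indexed by $K(\Gamma')$. Assign the first
set of coefficients to $b$, and each of the others to a body of $\Gamma'$
containing its pair. This gives a stress of $\Gamma$ in which $F_{v,b}$ is the
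corresponding combination of the $e_w$ with $w\in W'\setminus W$. The vectors
$e_w$ with $w\in W'$ are independent, so the coefficients on $Q$ vanish. Thus
$r_3(K(\Gamma))\geq r_3(K(\Gamma'))+|Q|$.
\end{proof}

\subsection{Exchanging bodies and holes}
A {\em chequered map} is a connected multigraph in the sphere, with each face
bounded by a cycle, whose faces are labelled $B$ or $H$ so that every edge
separates different labels. We call the faces {\em bodies} and {\em holes}
accordingly, and write $|\phi|$ for the length of a face $\phi$. Faces of length
two, or {\em digons}, are allowed. The two faces next to $\phi$ in the cyclic
order at a vertex $v$ are said to {\em flank} $\phi$ at $v$. Two bodies which
flank a hole are {\em consecutive}.

Placing a node in each body and joining it to the vertices of that body gives a
connected planar body system, whose faces correspond to the holes. Every
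$2$-connected planar body system arises in this way: embed it in the sphere and
join successive joints around each body.

A {\em $B$-field} assigns a screw $S_\phi$ to each body $\phi$ so that
$S_\phi(p_v)=S_{\phi'}(p_v)$ whenever $\phi$ and $\phi'$ both contain $v$. An
{\em $H$-field} is defined in the same way using holes. The following is the
correspondence behind the swapping theorem of \cite{frw}.

\begin{lem}\label{l:swap}
Consider the body system of a chequered map.
\begin{enumerate}[(i)]
\item Its flexes are the maps $v\mapsto S_b(p_v)$, where $S$ is a $B$-field and
$v\in b$.
\item Its stresses are the families defined by
$S_h(x)-S_{h'}(x)=F_{v,b}\times(x-p_v)$, where $S$ is an $H$-field and $h,h'$
are the holes to the left and right of the incidence directed from $v$ to $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ holds because every body is locked. For $(ii)$, the screws which
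vanish at $p_v$ are those of the form $F\times(x-p_v)$, and $F$ is unique. Send
the screw $F_{v,b}\times(x-p_v)$ along the incidence from $v$ to $b$. The stress
conditions say exactly that this flow is conserved at every node. In a connected
plane graph the conserved flows are the differences of potentials on the faces.
These differences vanish at the appropriate points $p_v$ exactly when the
potential is an $H$-field.
\end{proof}

\begin{definition}
A chequered map is {\em reduced} if it satisfies the following conditions.
\begin{enumerate}
\item[(R1)] If $\phi,\phi'$ flank a face at a vertex, then for some field with
their label, $S_\phi-S_{\phi'}$ is not in the span of the rotations about the
edges of those of $\phi,\phi'$ which are digons. (If neither is a digon, this
means $S_\phi\neq S_{\phi'}$.)
\item[(R2)] There is no edge $va$, with $v$ of degree four, such that
$S_\phi-S_{\phi'}$ is a rotation about the line $p_vp_a$ for both pairs
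$\phi,\phi'$ of equally labelled faces at $v$ and all fields.
\end{enumerate}
\end{definition}

Here rotations are infinitesimal and may be zero. The definition is symmetric in
the two labels, so exchanging $B$ and $H$ in a reduced map gives a reduced map.
A flex determines the screw of a body, except that the screw of a digon may be
changed by a rotation about its edge. Hence, by Lemma \ref{l:swap}, (R1) is
equivalent to the following two statements.
\begin{enumerate}
\item[(R1a)] The union of two consecutive bodies is not locked.
\item[(R1b)] For each incidence $(v,b)$ there is a stress in which $F_{v,b}$ is
not in the span of those $e_w$ for which $\{v,w\}$ is a digon flanking $b$ at
$v$.
\end{enumerate}

\begin{lem}\label{l:reduced}
If there is a deficient planar body system, then there is a reduced chequered
map.
\end{lem}

\begin{proof}
Take a deficient planar system $\Gamma$ with the fewest incidences, and discard
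isolated nodes. The force at a node of degree one is always zero. So, by Lemma
\ref{l:delete} with $W=\emptyset$, every node has degree at least two.

Suppose that $\Gamma$ is not $2$-connected. Write
$\Gamma=\Gamma_1\cup\Gamma_2$, where each part has an incidence and the parts
share at most one node. If they share a body, add all of its incidences to both
parts. As all degrees are at least two, each part has fewer incidences than
$\Gamma$. The set $X$ of common joints is a clique in both graphs $K(\Gamma_i)$.
The row spaces of their rigidity matrices meet in the equilibrium loads on $X$,
and so
\[
r_3(K(\Gamma))=r_3(K(\Gamma_1))+r_3(K(\Gamma_2))-r_3(K(X)).
\]
Submodularity gives the same relation for $r_C$ with $\leq$ in place of
equality, and $r_C(K(X))=r_3(K(X))$. Hence one part is deficient, a
contradiction. Thus $\Gamma$ is the system of a chequered map.

If two consecutive bodies have a locked union, merge them across the hole which
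they flank. This preserves planarity and deficiency, and loses an incidence at
their common joint. Hence (R1a) holds. Lemma \ref{l:delete} gives (R1b).

Suppose that (R2) fails for the edge $va$. Let $b,b'$ be the bodies at $v$, with
this edge on the boundary of $b$. Then $S_b(p_a)=S_{b'}(p_a)$ for every
$B$-field, so $b'\cup\{a\}$ is locked. Add the incidence $(a,b')$, if it is
absent, drawing it through the hole bordered by $va$. The new system is planar
and deficient and has the same flexes, so $b\cup b'$ is still not locked. Each of
its stresses has $F_{v,b}=-F_{v,b'}$. Applying Lemmas \ref{l:path} and
\ref{l:hinge} to a flex which is not a screw on $b\cup b'$, we see that $F_{v,b}$
is parallel to $e_a$. By Lemma \ref{l:delete} we may delete $(v,b)$, using
$W=\{a\}$, and then $(v,b')$, using $W=\emptyset$. The result has fewer
incidences than $\Gamma$, a contradiction.
\end{proof}

\subsection{On the curvature of reduced maps}
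The next lemma is the key step.

\begin{lem}\label{l:curvature}
At every vertex $v$ of a reduced chequered map,
\[
\sum_{\phi\ni v}\Big(\frac12-\frac1{|\phi|}\Big)\geq1.
\]
\end{lem}

\begin{proof}
Let $v$ have degree $2d$. By (R1), $d\geq2$. A real vector space is not a finite
union of proper subspaces. So we may choose one flex which is not a screw on any
of the unions in (R1a), and one stress which satisfies (R1b) at all incidences.
Along the path given by Lemma \ref{l:path}, no union of two consecutive bodies
moves rigidly. Every triangular hole does move rigidly, since its sides belong to
bodies.

We exclude four kinds of configuration. The labels can be exchanged, so in each
case it is enough to treat one labelling.

{\em Step 1: No two digons are adjacent, and no triangle is flanked by two
digons.} A digon body adjacent to a digon hole is contained in the next body. If
two digon bodies flank a triangular hole, their union is a triangle of
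$K(\Gamma)$. Both situations contradict (R1a).

{\em Step 2: If $d\leq3$ then there is no digon at $v$.} Suppose that the hole
$\{v,w\}$ is flanked by the bodies $b,b'$. The vector $F_{v,b}+F_{v,b'}$ is zero
or is the negative of the third force at $v$. It therefore has constant length,
and so $F_{v,b}\cdot F_{v,b'}$ is constant. By (R1b), neither force is parallel
to $e_w$. By Lemma \ref{l:hinge}, $b\cup b'$ moves rigidly, a contradiction.

{\em Step 3: If $d=2$ then there is no triangle at $v$.} Suppose that the hole
$\Delta=\{v,a,a'\}$ is flanked by the bodies $b\ni a$ and $b'\ni a'$. For any
stress, the force $F=F_{v,b}=-F_{v,b'}$ is carried by both bodies. Hence
$F\cdot e_a$ and $F\cdot e_{a'}$ are constant. If $F$ is parallel to neither
$e_a$ nor $e_{a'}$, then Lemma \ref{l:hinge} shows that $b\cup\Delta$ and
$b'\cup\Delta$ move rigidly. Then so does $b\cup b'$, a contradiction.

The possible values of $F$ form a linear space, which is non-zero by (R1b). It
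must therefore be one of these two lines, say $\R e_a$. So in every $H$-field the
screws of the holes at $v$ differ by a rotation about $p_vp_a$. Now take a stress
with $F=e_a$, and the path of an arbitrary flex. Both $F$ and $e_a$ are carried
by $b$, so they remain equal. Since $F$ is also carried by $b'$, the set
$b'\cup\{a\}$ moves rigidly. Thus this set is locked. By Step 2, $b'$ is not a
digon, so in every $B$-field $S_b-S_{b'}$ vanishes at $p_v$ and $p_a$. This
contradicts (R2).

{\em Step 4: The face lengths around $v$ are not $(\ell,2,3,3,2,3,3,2)$ with
$\ell\geq4$.} Suppose that they are, and that the face $b$ of length $\ell$ is a
body. The other faces are, in order,
\begin{gather*}
\{v,w_1\},\quad \Delta=\{v,w_1,w_2\},\quad \{v,w_2,w_3\},\quad \{v,w_3\},\\
\{v,w_3,w_4\},\quad \Delta'=\{v,w_4,w_5\},\quad \{v,w_5\}.
\end{gather*}
The bodies among them are $\Delta$, $\{v,w_3\}$ and $\Delta'$, and $w_1,w_5$ are
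distinct joints of $b$. Put $e_i=e_{w_i}$. The forces at $v$ for these three
bodies have the form $\omega_1e_1+\omega_2e_2$, $\omega_3e_3$ and
$\omega_4e_4+\omega_5e_5$. By (R1b), $\omega_2\omega_3\omega_4\neq0$. The vector
\[
y=\omega_2e_2+\omega_3e_3+\omega_4e_4=-F_{v,b}-\omega_1e_1-\omega_5e_5
\]
is carried by $b$, so $|y|^2$ is constant. The lengths $|e_i|$ and the products
$e_2\cdot e_3$ and $e_3\cdot e_4$ are constant. Hence so is $e_2\cdot e_4$, and
therefore so are $y\cdot e_2$ and $y\cdot e_4$. Neither $b\cup\Delta$ nor
$b\cup\Delta'$ moves rigidly. By Lemma \ref{l:hinge}, $y$ is parallel to both
$e_1$ and $e_5$, so $y=0$. This is impossible, since $p$ is generic and
$w_3\notin\{w_2,w_4\}$.

We now estimate the sum. A digon contributes $0$, a triangle $1/6$, and any other
face at least $1/4$. Steps 2 and 3 settle the cases $d=2$ and $d=3$. Let
$d\geq4$, and let $k$ of the faces at $v$ be non-digons. By Step 1, the $2d-k$
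digons occupy distinct gaps in the cyclic sequence of these $k$ faces. In
particular $k\geq4$. If $k\geq6$ we are done. If every gap is occupied then, by
Step 1, there are no triangles at $v$ and we are done.

Otherwise $k=5$ and exactly three gaps are occupied. Some face is then flanked by
two digons, and so has length at least four. If the other four non-digons were
triangles, Step 1 would force the configuration of Step 4. So the sum is at least
$2/4+3/6=1$.
\end{proof}

\begin{prop}\label{p:planar}
No planar body system is deficient.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{l:reduced}, there is a reduced chequered map. Suppose
that it has $n_0$ vertices, $n_1$ edges and $n_2$ faces. Then
\[
\sum_v\Big(1-\sum_{\phi\ni v}\Big(\frac12-\frac1{|\phi|}\Big)\Big)
=n_0-n_1+n_2=2,
\]
which contradicts Lemma \ref{l:curvature}.
\end{proof}

\begin{thm}\label{t:main}
Let $\hat G=(V,E)$ be a block-and-hole graph with any number of blocks and any
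number of holes. Then
\[
r_3(E)=r_C(E)=\gen(E).
\]
In particular, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\hat G$ is minimally $3$-rigid.
\item $|E|=3|V|-6$ and no graph on $V$ with fewer edges generates $\hat G$.
\item $E$ is a base of the generic $C_2^1$-cofactor matroid on $K(V)$.
\end{enumerate}
The same holds for any union of $3$-rigid graphs and single edges whose vertex
sets are the bodies of a planar body system.
\end{thm}

\begin{proof}
Let $\Gamma$ have as its bodies the edges of the face graph and the vertex sets
of the blocks. To draw $\Gamma$ in the sphere, subdivide the edges of the face
graph, place the node of each block in its face, and attach the remaining
vertices of that block as pendant nodes. In the more general case $\Gamma$ is
given. The pieces are $3$-rigid, so $r_3(E)=r_3(K(\Gamma))$. By Proposition
\ref{p:planar} and Theorem \ref{t:cjt},
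\[
r_3(E)=r_3(K(\Gamma))\geq r_C(K(\Gamma))\geq r_C(E)=\gen(E)\geq r_3(E).\qedhere
\]
\end{proof}

\section{The cofactor rank in polynomial time}\label{s:algorithm}
In this section $E\subseteq K(V)$ is an arbitrary graph. We compute $r_C(E)$ by
moving at most two points of a plane configuration at a time, until certain ranks
stop increasing. Geelen \cite{geelen} used local search of this kind for the
Tutte matrix. To show that the search ends at the generic rank, we remove
vertices one by one from the closure of $E$. Related counts of vertex
contributions appear in \cite{cjt2,jjv}. The difficult vertices have degree five
and a neighbourhood which is a star. This is the exceptional case isolated in
\cite{cjt1}. Here a counting argument allows us to treat only three special
instances of it.

\subsection{Strains}
Let $p:V\to\R^2$ have no three points collinear. Write $[ijk]$ for the
determinant of the vectors $(p_i,1),(p_j,1),(p_k,1)$, and $[ijx]$ when the last
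of these is replaced by $x\in\R^3$. We identify $p_i$ with $(p_i,1)$ where
convenient. Given a quadratic form $q_i$ on $\R^2$ for each vertex $i$ of a set
$S$, put
\[
s_{ij}=q_i(p_j-p_i)-q_j(p_j-p_i)=-s_{ji}.
\]
We call the family $s=(s_{ij})$ a {\em strain} on $S$. Let $r_p(E)$ be the rank
of the linear functionals $s_{ij}$, $ij\in E$. This is the rank of the
{\em $C_2^1$-cofactor matrix} \cite{survey}, whose entries are quadratic in $p$.
Its value for generic $p$ is $r_C(E)$, and $r_p(E)\leq r_C(E)$ for all $p$.

On each set $A$ of five vertices, every strain satisfies
\begin{equation}\label{e:K5}
\sum_{ij\in K(A)}\frac{s_{ij}}{\prod_{k\in A\setminus\{i,j\}}[ijk]}=0.
\end{equation}
Indeed, the terms involving $q_i$ cancel, by the Lagrange interpolation relation
between the values of a binary quadratic form in four directions. Such a form can
be prescribed freely in three directions. Hence a strain on at least three
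vertices extends to a new vertex $v$ with any three prescribed values $s_{vi}$,
and by \eqref{e:K5} the extension is unique. It follows that the strains on
$k\geq3$ vertices form a space of dimension $3k-6$, and that every $K_5$ is a
circuit for $r_p$.

For a set $T$ of four vertices define
\[
R_T(x)=\sum_{ij\in K(T)}\frac{s_{ij}}{[ijk][ijl][ijx]},\qquad
\{k,l\}=T\setminus\{i,j\}.
\]
This is a linear functional of $s$ which depends rationally and homogeneously on
$x\in\R^3$. By \eqref{e:K5}, a strain extends to $v$ with $s_{vi}=0$ for all
$i\in T$ if and only if it is annihilated by $R_T(p_v)$. The six terms have
distinct polar lines, so $R_T(x)$ annihilates $s$ for all $x$ only if $s$
vanishes on $K(T)$.

\begin{lem}\label{l:five}
Let $L$ be a space of strains on a set $A$ of five vertices, with $\dim L\geq2$.
Call a pair $ij$ {\em null} if $s_{ij}=0$ on $L$. Suppose that the null pairs
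contain no $K_4$, and that $R_T(x)\wedge R_{T'}(x)=0$ on $L$, identically in $x$,
for all four-element sets $T,T'\subset A$. Then we may write $A=\{a,1,2,3,4\}$ so
that the following hold.
\begin{enumerate}[(i)]
\item The null pairs are exactly $a1,a2,a3,a4$.
\item $R_{aijk}(p_l)=0$ on $L$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$.
\item Let $\sum_{i=1}^4\lambda_i(p_i,1)=0$ be a non-trivial dependence. Then $L$
is the $2$-dimensional space given by $s_{ai}=0$ and
$s_{ij}=[ija]\gamma_{ij}/(\lambda_i\lambda_j)$, where $\gamma$ is symmetric and
\begin{equation}\label{e:gamma}
\gamma_{12}=\gamma_{34},\quad\gamma_{13}=\gamma_{24},\quad
\gamma_{14}=\gamma_{23},\quad\gamma_{12}+\gamma_{13}+\gamma_{14}=0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For the moment write $A=\{1,\dots,5\}$. Suppose that the triangle $345$ is null.
Choose $s\in L$ which vanishes on neither $K(1345)$ nor $K(2345)$. For
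$s'\in L$ the hypothesis gives
\[
\frac{R_{1345}(x)(s')}{R_{1345}(x)(s)}=\frac{R_{2345}(x)(s')}{R_{2345}(x)(s)}.
\]
The left side is constant on lines through $p_1$, and the right side on lines
through $p_2$. So both equal a constant $c$. Then $s'-cs$ vanishes on every pair
except possibly $12$, and is zero by \eqref{e:K5}. This contradicts
$\dim L\geq2$. Hence there is no null triangle.

Multiply $R_{1235}(x)\wedge R_{1345}(x)=0$ by $[12x][34x]$, and evaluate at the
intersection of the lines $12$ and $34$. No other line through two of the five
points passes through this point, so $s_{12}\wedge s_{34}=0$ on $L$. The same
holds for any two disjoint pairs. Since $\dim L\geq2$, we may therefore assume
that $s_{12}$ and $s_{13}$ are independent. Then $45$ is null, $s_{34}$ and
$s_{35}$ are multiples of $s_{12}$, and $s_{24}$ and $s_{25}$ are multiples of
$s_{13}$. So one of $34,25$ is null, and one of $35,24$ is null. There is no null
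triangle, so after exchanging $4$ and $5$ if necessary, $34$ and $24$ are null
while $25$ and $35$ are not. Now $s_{14}$ is a multiple of both $s_{25}$ and
$s_{35}$, so $14$ is null. Any further null pair would complete a triangle. After
relabelling, this proves $(i)$.

Multiply $R_{a134}(x)\wedge R_{a123}(x)=0$ by $[34x]$ and restrict to the line
$34$. This gives $s_{34}\wedge R_{a123}(x)=0$ on that line, and in particular at
$x=p_4$. In the same way $s_{14}\wedge R_{a123}(p_4)=0$ and
$s_{24}\wedge R_{a123}(p_4)=0$. Each of $s_{12},s_{13},s_{23}$ is a multiple of
one of $s_{14},s_{24},s_{34}$, so the latter span the dual of $L$. As
$\dim L\geq2$, we obtain $R_{a123}(p_4)=0$. Part $(ii)$ follows by symmetry.

Put $\gamma_{ij}=\lambda_i\lambda_js_{ij}/[ija]$. Since
$(\lambda_1,\lambda_2,\lambda_3)$ is proportional to $([234],[314],[124])$, the
equation $R_{a123}(p_4)=0$ reads $\gamma_{12}+\gamma_{23}+\gamma_{31}=0$. The
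four equations of this form are equivalent to \eqref{e:gamma}. Their solution
space has dimension two, which proves $(iii)$.
\end{proof}

\subsection{Removable vertices}
Let $\bar E\subseteq K(V)$ be {\em closed} at $p$, meaning that adding any
further pair increases its rank $r_p$. For $S\subseteq V$ let $\bar E[S]$ be the
induced subgraph and put $r(S)=r_p(\bar E[S])$. Let $Z(S)$ be the space of
strains on $S$ which vanish on $\bar E[S]$. We will use two facts.
\begin{enumerate}
\item[(Z1)] For $i,j\in S$, the functional $s_{ij}$ vanishes on $Z(S)$ if and
only if $ij\in\bar E$.
\item[(Z2)] If $v\in S$ has $\deg_S(v)\geq3$ neighbours in $S$, then restriction
embeds $Z(S)$ in $Z(S-v)$ with codimension $r(S)-r(S-v)-3\leq\deg_S(v)-3$.
\end{enumerate}
The first holds because $\bar E$ is closed. The second follows from uniqueness of
extension and the formula $\dim Z(S)=3|S|-6-r(S)$.

Since every $K_5$ is a circuit, two cliques of $\bar E$ with three common
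vertices have a clique as their union. So each triangle of $\bar E[S]$ lies in a
unique maximal clique. A {\em core} of $S$ is a maximal clique of $\bar E[S]$
with at least five vertices. The cores can be listed in polynomial time. Put
\[
\val(S)=|\bar E[S]|-\sum_X\binom{|X|-3}{2},\qquad
\sigma_S(v)=\deg_S(v)-\sum_{X\ni v}(|X|-4),
\]
where $X$ runs over the cores of $S$. The cores of $S-v$ are the sets $X-v$ of
size at least five, and $|X|(|X|-4)\geq2\binom{|X|-3}{2}$. Hence
\begin{equation}\label{e:val}
\sigma_S(v)=\val(S)-\val(S-v),\qquad\sum_{v\in S}\sigma_S(v)\leq2\val(S).
\end{equation}
We call $S$ {\em dense} if $|S|\geq3$ and $\val(S)>3|S|-6$.

A vertex $v\in S$ is a {\em star vertex} if its neighbours in $S$ induce
$K_{1,4}$. The centre of this star is the {\em apex} of $v$, and the other four
neighbours are its {\em leaves}. A star vertex lies in no core and has
$\sigma_S(v)=5$.

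\begin{definition}
A vertex $v\in S$ is {\em removable} if one of the following holds in
$\bar E[S]$.
\begin{enumerate}[(a)]
\item $v$ is not a star vertex, lies in at most two cores, and has
$\sigma_S(v)\leq5$.
\item $v$ is a star vertex whose apex $w$ has degree at most six.
\item $v$ is a star vertex, and some leaf $w$ is a star vertex with the same
apex.
\item $v$ is a star vertex, and some non-neighbour $w\neq v$ is adjacent to its
apex and to three of its leaves.
\end{enumerate}
In cases (b)--(d) we call $w$ the {\em partner} of $v$.
\end{definition}

\begin{lem}\label{l:remove}
Let $v$ be a removable vertex of $S$.
\begin{enumerate}[(i)]
\item $\bar E[S]$ is generated by $\bar E[S-v]$ together with $\sigma_S(v)$ edges
at $v$.
\item Suppose that the coordinates of $v$, and of its partner if it has one, are
algebraically independent over the field generated by the other coordinates. Then
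$r(S)-r(S-v)=\sigma_S(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ If $v$ lies in two cores, then they share a second vertex, since
$\sigma_S(v)\leq5$. Choose three neighbours of $v$ from each core containing $v$,
including this second vertex when there are two cores. Let $A$ consist of the
chosen vertices and all neighbours of $v$ outside these cores. Then
$|A|=\sigma_S(v)$, and the edges from $v$ to $A$ have the required property. Note
that $\bar E[A]$ contains no $K_4$, since each core containing $v$ meets $A$ in
three vertices.

$(ii)$ By $(i)$, it is enough to prove that $r(S)-r(S-v)\geq|A|$. This is clear
if $|A|\leq3$. Otherwise let $L$ be the restriction of $Z(S-v)$ to $A$. This
space does not depend on $p_v$. By (Z1) and the genericity of $p_v$, each
$R_T(p_v)$ with $T\subseteq A$ is non-zero on $L$. These functionals vanish on
$Z(S)$, so (Z2) settles the case $|A|=4$.

Suppose that $|A|=5$ and that the inequality fails. By (Z2), the functionals
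$R_T(x)$ are pairwise dependent on $L$ at $x=p_v$, and hence identically in $x$.
The restriction of $Z(S)$ to $A$ is a proper subspace of $L$, and is non-zero by
(Z1). Thus $\dim L\geq2$ and Lemma \ref{l:five} applies. So $\bar E[A]$ is a
star. It follows that $v$ lies in no core and is a star vertex, with apex $a$ and
leaves $1,2,3,4$, say. This excludes case (a).

{\em Case (b).} Let $L'$ be the restriction of $Z(S-v-a)$ to the leaves. The apex
has four or five neighbours in $S-v$, so (Z2) gives $\dim L'\leq\dim L+2=4$. The
space $L'$ does not depend on the generic point $p_a$. By Lemma
\ref{l:five}$(iii)$, it therefore contains the vectors
$([ijy]\gamma_{ij}/\lambda_i\lambda_j)$ for all $y\in\R^3$ and all $\gamma$
satisfying \eqref{e:gamma}. By linearity it contains the vectors
$([ij\,y_{ij}]/\lambda_i\lambda_j)$, where $(y_{ij})$ is any $\R^3$-valued
solution of \eqref{e:gamma}.

If such a vector is zero, then $y_{12},y_{13},y_{14}$ are multiples of the three
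diagonal points of the quadrangle $1234$. These points are not collinear, and
$y_{12}+y_{13}+y_{14}=0$, so all $y_{ij}$ vanish. Thus $\dim L'\geq6$, a
contradiction.

{\em Case (c).} Let $w=4$ have leaves $v,5,6,7$. The vertices $5,6,7$ differ from
$1,2,3$, which are not adjacent to $w$. The space $Z'=Z(S-v-w)$ does not depend
on $p_w$. The image of $Z(S-v)$ in $Z'$ is the kernel of $R_{a567}(p_w)$. By
Lemma \ref{l:five}$(ii)$, $R_{a123}(p_w)$ vanishes on this kernel. Hence
$R_{a123}(x)\wedge R_{a567}(x)=0$ on $Z'$, identically in $x$.

In both factors the terms $s_{ai}$ vanish. For $ij\in K(123)$, multiply by
$[ijx][56x]$ and evaluate at the intersection of the lines $ij$ and $56$. This
gives $s_{ij}\wedge s_{56}=0$ on $Z'$. By (Z1), $s_{56}\neq0$ on $Z'$. So $s_{12}$
and $s_{13}$ are dependent on $Z'$, and hence on $L$. This contradicts Lemma
\ref{l:five}$(iii)$.

{\em Case (d).} Let $w$ be adjacent to $a,1,2,3$. Then $R_{a123}(x)$ vanishes on
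$Z(S)$ for $x=p_v$ and $x=p_w$. By Lemma \ref{l:five}$(ii)$, it also does so for
$x=p_4$. The functions $1/[12x]$, $1/[23x]$, $1/[31x]$ are linearly independent
and are non-zero at $p_4$. As $p_v$ and $p_w$ are generic, we have three
independent equations in $s_{12},s_{23},s_{31}$. So $s_{12}=0$ on $Z(S)$,
contradicting (Z1).
\end{proof}

\begin{lem}\label{l:exists}
Every non-empty set $S\subseteq V$ has a removable vertex or a dense proper
subset. One or the other can be found from $\bar E$ in polynomial time.
\end{lem}

\begin{proof}
Let $T_v$ be the union of the cores containing $v$. Suppose that no vertex is
removable, and that none of the sets $S-v$ and $T_v$ is a dense proper subset of
$S$. It suffices to derive a contradiction. Write $\sigma=\sigma_S$ and $k=|S|$.
Vertices of degree at most three are removable, so $k\geq5$. By \eqref{e:val},
\begin{equation}\label{e:lower}
\sigma(v)\geq\val(S)-3k+9\qquad(v\in S).
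\end{equation}
Summing over $v$ and using \eqref{e:val} again gives $(k-2)\val(S)\leq3k^2-9k$.
Hence $\val(S)\leq3k-4$, and
\begin{equation}\label{e:eight}
\sum_{v\in S}(\sigma(v)-6)\leq-8.
\end{equation}

Let $v$ lie in $m$ cores, of sizes $x_1,\dots,x_m$, and let $t$ be the number of
its neighbours in $T_v$. Put $\tau(v)=t-\sum_i(x_i-4)$. Then $\sigma(v)-\tau(v)$
is the number of neighbours of $v$ outside $T_v$. We have $\tau(v)=0$ if $m=0$,
$\tau(v)=3$ if $m=1$, and $\tau(v)\geq5$ if $m=2$. The $m$ cores are exactly the
cores of $T_v$, and any edge shared by two of them contains $v$. Therefore
\[
\val(T_v)\geq t+\sum_i\left(\binom{x_i-1}{2}-\binom{x_i-3}{2}\right)
=3t-2\tau(v)+3m.
\]
If $m\geq3$ and $T_v$ is not dense, then the left side is at most $3t-3$, and so
$\tau(v)\geq6$.

Call $v$ {\em exceptional} if $T_v$ is dense. In this case $T_v=S$, so $v$ is
adjacent to all other vertices, and $\sigma(v)\geq4$ by \eqref{e:lower}. Three
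exceptional vertices would make $S$ a clique, and a clique is not dense. So there
are at most two. Since (a) does not occur, every vertex which is neither
exceptional nor a star vertex has $\sigma(v)\geq6$.

Now let $a$ be an apex, lying in $m$ cores, and let $D$ be the set of star
vertices with apex $a$. Since (b) does not occur, $a$ is not a star vertex. Since
$D$ is disjoint from $T_a$, it is not exceptional. Let $U$ be the set of
neighbours of $a$ outside $T_a\cup D$, so that $\sigma(a)=\tau(a)+|U|+|D|$. We
claim that $\tau(a)+|U|\geq6$.

The leaves of a vertex of $D$ lie outside $D$, since (c) does not occur. Each
core contains at most one of them, so $|U|\geq4-m$. This proves the claim for
$m\geq1$. Suppose that $m=0$ and $|U|\leq5$. If $|D|=1$ then (b) occurs. If
$|D|\geq2$ then two vertices of $D$ share three leaves, and (d) occurs. This
proves the claim.

Thus $a$ and $D$ together make a non-negative contribution to the sum in
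\eqref{e:eight}. These groups are disjoint and contain all the star vertices. So
the sum is at least $-4$, a contradiction.
\end{proof}

\subsection{The algorithm}

\begin{thm}\label{t:algorithm}
There is a deterministic polynomial time algorithm which, given a graph $(V,E)$,
computes $r_C(E)$ and a graph on $V$ with $r_C(E)$ edges which generates $E$.
\end{thm}

\begin{proof}
Let $V=\{1,\dots,n\}$, where we may assume $n\geq5$. We maintain a configuration
$p$ in the grid $\{1,\dots,10n^3\}^2$ with no three points collinear, starting
from $p_i=(i,i^2)$.

Given $p$, compute the closure $\bar E=\{e:r_p(E+e)=r_p(E)\}$. Starting from
$S=V$, apply Lemma \ref{l:exists} repeatedly. If $S$ has a removable vertex,
delete it. If not, pass to a dense proper subset and discard the sets listed so
far. This produces a chain
\[
S_0\supset S_1\supset\dots\supset S_k=\emptyset,\qquad S_{i+1}=S_i-v_i,
\]
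where $v_i$ is removable in $S_i$, and $S_0$ is either $V$ or dense. We make all
choices by a fixed rule, so that the chain depends only on $\bar E$.

The {\em test graphs} are $E$, the graphs $E+e$ for $e\in K(V)$, and the graphs
$\bar E[S_i]$ for $i<k$. A {\em move} relocates at most two vertices in the grid,
keeping no three points collinear, so that no test graph loses rank and some test
graph gains rank. We search for a move exhaustively, which takes polynomial time.
If there is one, we make it, recompute $\bar E$ and the chain, and repeat.

The sum of the ranks of $E$ and the graphs $E+e$ never decreases, and is at most
$3n^3$. While it stays constant, $\bar E$ and the chain are unchanged, and each
move increases $\sum_i r(S_i)\leq3n^2$. So the process stops after $O(n^5)$
moves.

Suppose that it stops at $p$, and fix $i<k$. Form $p'$ by giving $v_i$ and its
partner, if any, algebraically independent coordinates. Each test graph has rank
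at $p'$ at least its rank at $p$. For each of the at most $n^2$ test graphs,
choose a largest minor of its cofactor matrix which is non-zero at $p'$. Multiply
these minors by all the brackets which involve a relocated vertex. The product is
a non-zero polynomial in the new coordinates, of degree at most
$6n^3+2n^2<10n^3$. It is therefore non-zero for some choice of grid points. As
there is no move, every test graph must have the same rank at $p'$ as at $p$.

In particular, $\bar E$ is also the closure of $E$ at $p'$. Applying Lemma
\ref{l:remove}$(ii)$ at $p'$ gives $r(S_i)-r(S_{i+1})=\sigma_{S_i}(v_i)$ at $p'$,
and hence at $p$. Summing over $i$ gives $r(S_0)=\val(S_0)$. So $S_0$ is not
dense, and $S_0=V$. By Lemma \ref{l:remove}$(i)$, the chain yields a graph with
$\val(V)$ edges which generates $\bar E$. Finally,
\[
\gen(E)\leq\val(V)=r_p(E)\leq r_C(E)\leq\gen(E).\qedhere
\]
\end{proof}

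Combining Theorems \ref{t:main} and \ref{t:algorithm} gives the following.

\begin{cor}\label{c:algorithm}
For block-and-hole graphs with any number of blocks and holes, the rank $r_3$ can
be computed, and $3$-rigidity and minimal $3$-rigidity can be decided, in
deterministic polynomial time.
\end{cor}

The algorithm needs only the graph, and not its decomposition into a face graph
and blocks. We have made no attempt to optimise the running time.

\section{Constructibility and open problems}\label{s:limits}

\subsection{Vertex splitting with two blocks}
A ($3$-dimensional) {\em vertex split} is the reverse of contracting an edge
whose ends have exactly two common neighbours. By \cite{cck}, every minimally
$3$-rigid discus-and-hole graph with one discus is constructible from $K_3$ by
vertex splitting. This does not extend to the graphs of Theorem \ref{t:main}.

\begin{prop}
There is a minimally $3$-rigid discus-and-hole graph with two blocks and six
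holes which is not constructible from $K_3$ by vertex splitting.
\end{prop}

\begin{proof}
Take concentric hexagons $a_1\dots a_6$ and $b_1\dots b_6$, bounding two
$B$-labelled faces. Between them place vertices $z_1,\dots,z_6$, and join $z_i$
to $a_i,a_{i+1},b_i,b_{i+1}$, with indices modulo six. The other faces are twelve
triangles and the six quadrilaterals $z_{i-1}a_iz_ib_i$, which we label $H$. Call
this face graph $G$.

Two disjoint minimally $3$-rigid graphs joined by six disjoint edges form a
minimally $3$-rigid graph \cite{tay}. Apply this to the two discuses and the
edges $a_ib_i$. Replacing each edge $a_ib_i$ by the vertex $z_i$ and its four
edges is a $1$-extension, which preserves minimal $3$-rigidity (see
\cite{survey}). Hence $G^\dagger$ is minimally $3$-rigid.

The vertex set of $G^\dagger$ has a partition $X\cup Y\cup Z$ in which $Z$ is an
independent set of six vertices, no edge joins $X$ to $Y$, and each vertex of $Z$
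has at most two neighbours in each of $X$ and $Y$. In any graph with such a
partition, the ends of an edge meeting $Z$ have at most one common neighbour. So
the reverse of a vertex split contracts an edge inside $X$ or inside $Y$, and the
resulting graph again has such a partition. Therefore $K_3$ is never reached.
\end{proof}

\subsection{Beyond the sphere}
We have not proved Whiteley's conjecture that $r_3=r_C$ for all graphs. Section
\ref{s:planar} relies on the sphere for Euler's formula and, more seriously, for
Lemma \ref{l:swap}$(ii)$. On a surface of higher genus a stress need not come
from a potential on the holes, and the symmetry between bodies and holes is lost.
Theorem \ref{t:algorithm} has no such restriction. It shows that Whiteley's
conjecture, if true, would give a deterministic polynomial time test for the
$3$-rigidity of arbitrary graphs.

\end{document}
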